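\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title{A short proof of cutoff for the adjacent walk on the simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caputo, Labb\'e and Lacoin proved that the adjacent walk on the $N$-simplex has a total
variation cutoff at time $\pi^{-2}N^2\log N$ when the resampling law is uniform or, more
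generally, a symmetric Beta law with parameter $\alpha\ge1$. We give a short, self-contained
proof. Time reversal expresses the state of the walk as the image of an equilibrium sample
under an independent random map. A first moment estimate shows that this map is close to the
identity, and a change of variables concludes. The argument works for every $\alpha>0$ and
shows that the cutoff window is $O(N^2)$.

\medskip
\noindent{\bf MSC 2020 subject classifications}: Primary 60J25; Secondary 37A25, 82C22.\\
\noindent{\bf Keywords}: {\it Mixing time; Cutoff; Adjacent walk; Time reversal.}
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Sharp mixing times are known for rather few Gibbs samplers with a continuous state space. One
obstacle is that coupling arguments readily bring two trajectories close together, whereas a
bound in total variation asks them to meet exactly, and arranging this without losing a
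constant factor in time can be laborious.

The adjacent walk on the simplex is a case in point. It is the closed version of the heat
conduction model of Kipnis, Marchioro and Presutti \cite{KMP82}. Randall and Winkler
\cite{RW05} showed that its mixing time has order $N^2\log N$. Caputo, Labb\'e and Lacoin
\cite{CLL20} found the constant, and thereby proved cutoff, through a long multiscale analysis.

This paper derives their theorem from three elementary lemmas, without making any two
trajectories meet. The same lemmas settle two points left open in \cite{CLL20}: cutoff for
Beta parameters $\alpha<1$, and an upper bound of order $N^2$ on the cutoff window.

\subsection{Model and results}

For $N\ge2$ let
\[
\Omega_N:=\{x\in\R^{N-1}:\ 0\le x_1\le\dots\le x_{N-1}\le N\},
\]
with the convention $x_0=0$, $x_N=N$. In the adjacent walk, each coordinate $x_k$,
$1\le k\le N-1$, carries an independent rate one Poisson clock. When the clock rings, $x_k$ is
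replaced by
\begin{equation}\label{eq:update}
(1-U)\,x_{k-1}+U\,x_{k+1},
\end{equation}
where $U$ is a fresh uniform variable on $(0,1)$. The uniform measure $\pi_N$ on $\Omega_N$ is
reversible. Writing $P_t^x$ for the law at time $t$ of the walk started at $x$, set
\[
d_N(t):=\sup_{x\in\Omega_N}\|P^x_t-\pi_N\|_{TV},\qquad
T_N(\varepsilon):=\inf\{t\ge0:\ d_N(t)<\varepsilon\},
\]
where $\|\mu-\nu\|_{TV}=\sup_E|\mu(E)-\nu(E)|$. The main result of \cite{CLL20} reads as
follows.

\begin{theorem}\label{th:main}
For every $\varepsilon\in(0,1)$,
\[
\lim_{N\to\infty}\frac{T_N(\varepsilon)}{N^2\log N}=\frac1{\pi^2}.
\]
\end{theorem}

\subsection{Generalization to Beta-resampling}

Fix $\alpha>0$ and let $U$ in \eqref{eq:update} have the law $\mathrm{Beta}(\alpha,\alpha)$,
whose density is proportional to $[u(1-u)]^{\alpha-1}$. The equilibrium measure
$\pi_{N,\alpha}$ then has density proportional to $\prod_{i=1}^N(x_i-x_{i-1})^{\alpha-1}$.
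An update resamples one coordinate from its conditional law under $\pi_{N,\alpha}$, so the
generator $\cL$ is bounded and self-adjoint in $L^2(\pi_{N,\alpha})$. Let $\gap_{N,\alpha}$ be
the bottom of the spectrum of $-\cL$ on functions of mean zero, and define $d_{N,\alpha}$ and
$T_{N,\alpha}$ as above. Put
\[
\lambda:=1-\cos\Big(\frac\pi N\Big),\qquad
f_N(x):=\sum_{k=1}^{N-1}\sin\Big(\frac{\pi k}N\Big)(x_k-k).
\]

\begin{theorem}\label{th:gen}
For all $\alpha>0$ and $N\ge2$ one has $\gap_{N,\alpha}=\lambda$, with eigenfunction $f_N$.
Moreover, for every $\varepsilon\in(0,1)$ there is a constant $C_{\alpha,\varepsilon}$ such
that for all $N\ge 2$,
\begin{equation}\label{eq:window}
\Big|T_{N,\alpha}(\varepsilon)-\frac{\log N}{2\lambda}\Big|\le C_{\alpha,\varepsilon}N^2 .
\end{equation}
In particular $T_{N,\alpha}(\varepsilon)/(N^2\log N)\to1/\pi^2$ as $N\to\infty$.
\end{theorem}

Theorem \ref{th:main} is the case $\alpha=1$. Theorem \ref{th:gen} also contains
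\cite[Theorem 2]{CLL20}, which gives the gap and the first order asymptotics of
$T_{N,\alpha}$ for $\alpha\ge1$. The separation distance, which is the subject of a further
theorem in \cite{CLL20}, is not treated here.

\subsection{Comments on the proof and related work}

The difficulty lies in the upper bound. In \cite{CLL20} the walk started from the top
configuration is handled first, using the FKG inequality, an extension of the Peres--Winkler
censoring inequality to singular measures, and an a priori bound of order $N^2\log N$. Other
initial conditions are then coupled to this one, and the area between the two interfaces is
driven to zero through a sequence of scales by estimates on a martingale bracket. Related
models are studied in \cite{CLL22,LP22}.

None of these steps is needed here. The increments of the walk at time $t$ are obtained from
the initial increments by applying a random matrix $K_t$, and we argue as follows.
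\begin{enumerate}
\item Reversing the updates along a stationary trajectory produces a copy $R$ of $K_t$ which
is \emph{independent} of the stationary configuration $Z$ at time $t$. For every initial
condition, the walk at time $t$ is an explicit function of $R$ and $Z$.
\item With high probability, each row of $R$ is constant up to a factor $1+\delta$, with
$\delta$ of order $e^{-\lambda t}$. This only has to be checked at the four corners of the
matrix, where it follows from the heat equation.
\item Given such an $R$, the function in (1) changes each of the $N$ coordinates of $Z$ by a
factor $1+O(\delta)$. The resulting relative entropy is $O(N\delta^2+\delta)$.
\end{enumerate}
The walk is therefore mixed as soon as $Ne^{-2\lambda t}$ is small.

The independence in (1) is the mechanism behind the hidden temperature representation of
De Masi, Ferrari and Gabrielli \cite{DFG23}, generalized in \cite{GRT25}, and this is the
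closest antecedent of our argument. That representation propagates mixtures of product
measures. What we add is its use for an arbitrary deterministic initial condition, where the
function in (1) is no longer a rescaling of the coordinates by fixed factors, together with
steps (2) and (3). Step (2) uses total positivity of order two \cite{Kar68} and amounts to a
bound on the projective diameter of $K_t$ in the sense of Birkhoff \cite{Bir57}.

The hidden model and the matrices $K_t$ have been used to study spectral gaps on general
graphs in \cite{KQS25,CQS26}. In particular, the value of the gap for $\alpha<1$ already
follows from \cite{CQS26}. The same matrices, combined with the two-stage coupling of Smith
\cite{Smi14}, give mixing bounds on general graphs that are sharp up to logarithmic factors
\cite{CLQ26}. We know of no earlier proof of cutoff for $\alpha<1$, or of the upper bound in
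\eqref{eq:window}.

The remaining parts are not new and are included to keep the proof complete. The gap is
obtained by a standard contraction argument in the manner of Chen and Wang \cite{CW97}. The
lower bound is Wilson's method \cite{Wil04}, with the choice of initial condition and the
comparison with Gamma variables adapted from \cite{CLL20}.

\section{Preliminaries}

From now on $\alpha>0$ is fixed, and $C$ denotes a constant that depends only on $\alpha$ and
may change from line to line. For $z\in[0,\infty)^N\setminus\{0\}$ we write $|z|=\sum_iz_i$ and
$\bar z=z/|z|$.

\subsection{The grand coupling in matrix form}

We identify $x\in\Omega_N$ with the probability vector $\eta$ given by
$\eta_i=(x_i-x_{i-1})/N$, $1\le i\le N$. The update \eqref{eq:update} with $U=u$ becomes
$\eta\mapsto M_{k,u}\eta$, where $M_{k,u}$ is the $N\times N$ identity matrix with the block
indexed by $\{k,k+1\}$ replaced by
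\[
\begin{pmatrix}u&u\\1-u&1-u\end{pmatrix}.
\]
Let $n$ be Poisson with mean $(N-1)t$, let $k_1,k_2,\dots$ be uniform on $\{1,\dots,N-1\}$ and
let $U_1,U_2,\dots$ be $\mathrm{Beta}(\alpha,\alpha)$, all independent. Set
\begin{equation}\label{eq:K}
K_t:=M_{k_n,U_n}\cdots M_{k_1,U_1}.
\end{equation}
The walk started from a probability vector $a$ has at time $t$ the law of $K_ta$. The entries
of $K_t$ are nonnegative, its diagonal entries are positive, and its columns sum to one.

Throughout, $Y=(Y_1,\dots,Y_N)$ is a vector of i.i.d.\ variables with density
$y^{\alpha-1}e^{-y}/\Gamma(\alpha)$ on $(0,\infty)$, independent of the updates. Each $Y_i$ has
mean and variance $\alpha$, and $\bar Y$ has law $\pi_{N,\alpha}$. We use the classical
\emph{beta--gamma property}: the sum of any subfamily of the $Y_i$ is independent of that
subfamily divided by its sum, and $Y_k/(Y_k+Y_{k+1})$ is $\mathrm{Beta}(\alpha,\alpha)$. It
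implies that each update preserves the law of $Y$, so $K_tY$ is distributed as $Y$.

\subsection{Identification of the spectral gap}\label{sec:gap}

We have $\E K_t=e^{tA}$, where $A=\sum_k(\E M_{k,U}-I)$ is the symmetric matrix given by
$(A\eta)_i=\frac12(\eta_{i-1}+\eta_{i+1})-\eta_i$, with $\eta_0:=\eta_1$ and
$\eta_{N+1}:=\eta_N$. The eigenvectors and eigenvalues of $-A$ are
\[
\varphi_\ell(i)=\cos\Big(\frac{\ell\pi(i-\frac12)}N\Big),\qquad
\lambda_\ell=1-\cos\Big(\frac{\ell\pi}N\Big),\qquad 0\le\ell\le N-1 .
\]
For $\ell\ge1$ one has $\sum_i\varphi_\ell(i)=0$ and $\sum_i\varphi_\ell(i)^2=N/2$. Hence
\begin{equation}\label{eq:heat}
\E K_t(j,i)=\frac1N+\frac2N\sum_{\ell=1}^{N-1}e^{-\lambda_\ell t}\varphi_\ell(i)\varphi_\ell(j).
\end{equation}
Since $2y/\pi\le\sin y\le y$ on $[0,\pi/2]$, we have $2/N^2\le\lambda\le\pi^2/(2N^2)$ and, for
$1\le \ell\le N-1$,
\begin{equation}\label{eq:eig}
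\lambda_\ell-\lambda=2\sin\frac{(\ell+1)\pi}{2N}\,\sin\frac{(\ell-1)\pi}{2N}
\ge\frac{2(\ell^2-1)}{N^2}\ge(\ell-1)\lambda .
\end{equation}

The function $g(\eta):=\sum_i\varphi_1(i)\eta_i$ satisfies $\cL g=-\lambda g$, and summation by
parts gives $g=\frac2N\sin(\frac\pi{2N})f_N$. Thus $f_N$ is an eigenfunction and
$\gap_{N,\alpha}\le\lambda$.

For the reverse inequality, let $X^x(t)\in\Omega_N$ be the walk started at $x$, with the same
updates used for all $x$. Let $\wedge=(N,\dots,N)$ and $\vee=(0,\dots,0)$. The update
\eqref{eq:update} preserves the coordinatewise order, so for all $x,x'$,
\begin{align*}
\E\sum_{k=1}^{N-1}\sin\Big(\frac{\pi k}N\Big)\big|X^x_k(t)-X^{x'}_k(t)\big|
&\le\E\big[f_N(X^\wedge(t))-f_N(X^\vee(t))\big]\\
&=e^{-\lambda t}\big(f_N(\wedge)-f_N(\vee)\big).
\end{align*}
Integrating over $x'$ with respect to $\pi_{N,\alpha}$, we see that every Lipschitz function
$F$ of mean zero satisfies $\|e^{t\cL}F\|_\infty=O(e^{-\lambda t})$ as $t\to\infty$. Its
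spectral measure for $-\cL$ therefore gives no mass to $[0,\lambda)$. Such functions are dense
in the mean zero subspace of $L^2(\pi_{N,\alpha})$, so $\gap_{N,\alpha}\ge\lambda$. \qed

\section{Lower bound on total variation distance}

\begin{proposition}\label{prop:lower}
For all $N\ge2$ and $t\ge0$, we have $d_{N,\alpha}(t)\ge1-CN^{-1}e^{2\lambda t}$.
\end{proposition}

The distinguishing statistic is $g$, and the initial condition is supplied by the next lemma.

\begin{lemma}\label{lem:var}
For every $t\ge0$ there is a probability vector $a$ such that $g(a)\ge1/4$ and
$\var g(K_ta)\le C/N$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Under $\pi_{N,\alpha}$ the function $g$ has mean zero, and by the beta--gamma property
\[
\pi_{N,\alpha}(g^2)=\frac{\E\big[(\sum_i\varphi_1(i)Y_i)^2\big]}{\E[|Y|^2]}
\le\frac{\alpha N/2}{(\alpha N)^2}.
\]
With $a$ as in Lemma \ref{lem:var}, $\E g(K_ta)\ge e^{-\lambda t}/4$. By Chebyshev's inequality,
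the event $\{g\ge e^{-\lambda t}/8\}$ has probability at most $CN^{-1}e^{2\lambda t}$ under
$\pi_{N,\alpha}$, and at least $1-CN^{-1}e^{2\lambda t}$ under the law of $K_ta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
An update at $k$ changes $g$ by at most $\frac\pi N(\eta_k+\eta_{k+1})$. Therefore
\[
\cL(g^2)(\eta)+2\lambda g(\eta)^2=\sum_{k=1}^{N-1}\E\big[(g(M_{k,U}\eta)-g(\eta))^2\big]
\le\frac{4\pi^2}{N^2}\sum_{i=1}^N\eta_i^2 .
\]
Since $\E g(K_ta)=e^{-\lambda t}g(a)$, it follows that for each fixed $a$,
\begin{equation}\label{eq:var}
\var g(K_ta)\le\frac{4\pi^2}{N^2}\int_0^te^{-2\lambda(t-r)}\sum_{i=1}^N\E\big[(K_ra)_i^2\big]\dd r .
\end{equation}
We average this bound over a random $a$. Let $m=\lceil N/3\rceil$, $S=Y_1+\dots+Y_m$ and
$a=(Y_1,\dots,Y_m,0,\dots,0)/S$. Every value of $a$ satisfies
$g(a)\ge\varphi_1(m)\ge\cos(5\pi/12)>1/4$. Moreover $SK_ra\le K_rY$ coordinatewise, and $S$ is
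independent of $K_ra$. Thus
\[
\E\big[(K_ra)_i^2\big]\le\frac{\E[Y_i^2]}{\E[S^2]}\le\frac{\alpha(\alpha+1)}{(\alpha N/3)^2}.
\]
The average of the right-hand side of \eqref{eq:var} is then at most $C/(\lambda N^3)\le C/N$,
so some value of $a$ has the required properties.
\end{proof}

\section{Upper bound on total variation distance}

\subsection{Decomposition of the proof}

\begin{proposition}\label{prop:upper}
Let $c=\frac13\min(\alpha,\frac12)$. For all $N\ge2$ and $s\ge3$,
\[
d_{N,\alpha}\Big(\frac{\log N}{2\lambda}+\frac s\lambda\Big)\le Ce^{-cs}.
\]
\end{proposition}

Since $d_{N,\alpha}$ is nonincreasing and $1/\lambda\le N^2/2$, Propositions \ref{prop:lower}
and \ref{prop:upper} give \eqref{eq:window}. Together with Section \ref{sec:gap} and
$\lambda\sim\pi^2/(2N^2)$, this proves Theorems \ref{th:main} and \ref{th:gen}.

Proposition \ref{prop:upper} rests on three lemmas, corresponding to the three steps in the
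introduction. The first one represents $K_t$ in terms of two independent objects.

\begin{lemma}\label{lem:rev}
There is a pair $(R,Z)$, with the same law as the independent pair $(K_t,Y)$, such that almost
surely
\[
K_t(i,j)=\frac{R(j,i)\,Z_i}{(RZ)_j}\qquad\text{for all }i,j .
\]
\end{lemma}

Call a matrix $R$ \emph{$\delta$-flat} if its entries are positive and
$R(j,i)\le(1+\delta)R(j,i')$ for all $i,i',j$.

\begin{lemma}\label{lem:flat}
If $e^{-\lambda t}\le1/2$, then for all $\delta\in(0,1]$ and $b>0$,
\[
\P(K_t\text{ is not $\delta$-flat})\le Cb^\alpha+\frac{32\,e^{-\lambda t}}{b\,\delta}.
\]
\end{lemma}

\begin{lemma}\label{lem:cv}
Let $R$ be a deterministic $\delta$-flat matrix with $\delta\le1/2$, and let $a$ be a
probability vector. For $z\in(0,\infty)^N$ define the probability vector $\Phi_R(z)$ by
\[
\Phi_R(z)_i:=\sum_{j=1}^Na_j\,\frac{R(j,i)\,z_i}{(Rz)_j}.
\]
Then $\|\Law(\Phi_R(Y))-\pi_{N,\alpha}\|_{TV}\le(\alpha N\delta^2/2+\delta)^{1/2}$.
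\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $t=\frac{\log N}{2\lambda}+\frac s\lambda$, $b=e^{-s/3}$ and $\delta=b/\sqrt N$, so that
$e^{-\lambda t}=b^2\delta$ and $\delta\le b\le1/2$. Fix any initial condition $a$. By Lemma
\ref{lem:rev}, $K_ta=\Phi_R(Z)$. Conditioning on $R$, which is independent of $Z$, and using
Lemmas \ref{lem:cv} and \ref{lem:flat}, we get
\begin{align*}
\|\Law(K_ta)-\pi_{N,\alpha}\|_{TV}
&\le\P(R\text{ is not $\delta$-flat})+(\alpha N\delta^2/2+\delta)^{1/2}\\
&\le Cb^\alpha+32\,b+(\alpha b^2/2+b)^{1/2}\le Ce^{-cs}.\qedhere
\end{align*}
\end{proof}

\subsection{Time reversal: proof of Lemma \ref{lem:rev}}

Condition on $n$ and $k_1,\dots,k_n$ in \eqref{eq:K}. Put $Y^0=Y$ and, for $1\le m\le n$,
\[
Y^m:=M_{k_m,U_m}Y^{m-1},\qquad
V_m:=\frac{Y^{m-1}_{k_m}}{Y^{m-1}_{k_m}+Y^{m-1}_{k_m+1}} .
\]
So $V_m$ is the splitting ratio that the $m$-th update erases. Describe a vector by its
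splitting ratio at $k_m$, the sum of its coordinates $k_m$ and $k_m+1$, and its remaining
coordinates. In this description the map $(U_m,Y^{m-1})\mapsto(V_m,Y^m)$ merely exchanges the
two ratios. By the beta--gamma property, it preserves the product law
$\mathrm{Beta}(\alpha,\alpha)\otimes\Law(Y)$. Applying this for $m=1,\dots,n$ in turn shows
that $(V_1,\dots,V_n,Y^n)$ has the same law as $(U_1,\dots,U_n,Y)$. Set
\[
Z:=Y^n,\qquad R:=M_{k_1,V_1}\cdots M_{k_n,V_n}.
\]
We now remove the conditioning. The law of $(k_1,\dots,k_n)$ is invariant under reversal of
the order, so $(R,Z)$ is distributed as $(K_t,Y)$.

Inspection of the $2\times2$ block shows that
\[
\diag(Y^{m-1})\,M_{k_m,U_m}^{\mathsf T}=M_{k_m,V_m}\diag(Y^m).
\]
Iterating gives $\diag(Y)K_t^{\mathsf T}=R\diag(Z)$, that is, $Y_jK_t(i,j)=R(j,i)Z_i$.
Summing over $i$ gives $Y_j=(RZ)_j$, and the lemma follows. \qed

\subsection{Flatness of the rows: proof of Lemma \ref{lem:flat}}

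Write $K=K_t$. All its $2\times2$ minors are nonnegative:
\begin{equation}\label{eq:tp}
K(j,i')K(j',i)\le K(j,i)K(j',i')\qquad(i\le i',\ j\le j').
\end{equation}
Indeed, this holds for the identity matrix. Left multiplication by $M_{k,u}$ replaces rows $k$
and $k+1$ by positive multiples of their sum. A minor that uses both of these rows then
vanishes, and a minor that uses one of them is a positive combination of two old minors.

Take $j=1$ in \eqref{eq:tp} and sum over $j'$. As the columns sum to one, this shows that the
first row of $K$ is nonincreasing. In the same way, the last row is nondecreasing. Suppose now
that
\begin{equation}\label{eq:corners}
K(1,1)\le(1+\delta)K(1,N)\qquad\text{and}\qquad K(N,N)\le(1+\delta)K(N,1).
\end{equation}
Then the first and last rows are positive, and for $i<i'$ and any $j$, \eqref{eq:tp} gives
\begin{align*}
K(j,i)&\le\frac{K(1,i)}{K(1,i')}\,K(j,i')\le(1+\delta)K(j,i'),\\
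K(j,i')&\le\frac{K(N,i')}{K(N,i)}\,K(j,i)\le(1+\delta)K(j,i).
\end{align*}
Since $K(j,j)>0$, the matrix $K$ is $\delta$-flat. By reflection symmetry the two inequalities
in \eqref{eq:corners} fail with the same probability, so it suffices to consider the first.

If the first one fails, then $K(1,1)-K(1,N)\ge\frac\delta2K(1,1)$, and hence
\[
K(1,1)\le\frac bN\qquad\text{or}\qquad K(1,1)-K(1,N)\ge\frac{b\delta}{2N}.
\]
The difference $K(1,1)-K(1,N)$ is nonnegative, and by \eqref{eq:heat} and \eqref{eq:eig} its
mean is at most $\frac4N\sum_{\ell\ge1}e^{-\ell\lambda t}\le\frac8Ne^{-\lambda t}$. By Markov's
inequality, the second event has probability at most $16e^{-\lambda t}/(b\delta)$.

For the first event, note that $(KY)_1\le K(1,1)|Y|$, because the first row is nonincreasing.
Since $Y$ is independent of $K$ and $\P(|Y|\le2\alpha N)\ge1/2$,
\[
\tfrac12\,\P\big(K(1,1)\le b/N\big)\le\P\big((KY)_1\le2\alpha b\big)
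=\P(Y_1\le2\alpha b)\le\frac{(2\alpha b)^\alpha}{\Gamma(\alpha+1)} .
\]
Adding the two bounds and doubling proves the lemma. \qed

\subsection{Change of variables: proof of Lemma \ref{lem:cv}}

Multiplying a row of $R$ by a positive constant affects neither $\Phi:=\Phi_R$ nor flatness,
so we assume that $\sum_iR(j,i)=N$ for all $j$. Write
\[
p_{ji}(z):=\frac{R(j,i)\,z_i}{(Rz)_j}=\frac{R(j,i)}{(R\bar z)_j}\,\bar z_i ,
\]
so that $\Phi_i=\sum_ja_jp_{ji}$. Both $1$ and $(R\bar z)_j$ are averages of the entries of
row $j$. Flatness therefore gives
\begin{equation}\label{eq:close}
|R(j,i)-1|\le\delta,\qquad|p_{ji}(z)-\bar z_i|\le\delta\,\bar z_i .
\end{equation}
We pass to logarithmic coordinates $z_i=e^{w_i}$ and define $\Psi:\R^N\to\R^N$ by
\[
\Psi_i(w):=\log\big(|z|\,\Phi_i(z)\big).
\]
Let $W_i=\log Y_i$. The map $w\mapsto\bar z$ sends $W$ to $\bar Y$, which has law
$\pi_{N,\alpha}$, and it sends $\Psi(W)$ to $\Phi(Y)$. Pinsker's inequality
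$\|\mu-\nu\|_{TV}^2\le\frac12\int\log\frac{\mathrm d\mu}{\mathrm d\nu}\dd\mu$ thus reduces the
lemma to showing that the relative entropy $H$ of $\Law(\Psi(W))$ with respect to $\Law(W)$
satisfies
\begin{equation}\label{eq:H}
H\le\alpha N\delta^2+2\delta .
\end{equation}

\smallskip
\noindent\emph{The Jacobian.} We have $\partial p_{ji}/\partial w_l=p_{ji}(\ind_{i=l}-p_{jl})$
and $\partial\log|z|/\partial w_l=\bar z_l$. Hence $D\Psi=I-B$, where
\[
B_{il}=\sum_j\frac{a_jp_{ji}}{\Phi_i}\,(p_{jl}-\bar z_l).
\]
The weights $a_jp_{ji}/\Phi_i$ sum to one over $j$, so $|B_{il}|\le\delta\bar z_l$ by
\eqref{eq:close}. This has two consequences. First, $w\mapsto w-\Psi(w)$ is $\delta$-Lipschitz
for the supremum norm, so $\Psi$ is a diffeomorphism of $\R^N$ by Banach's fixed point theorem.
Second,
$|\tr B^m|\le\sum_{l_1,\dots,l_m}\delta^m\bar z_{l_1}\cdots\bar z_{l_m}=\delta^m$, and so
\begin{equation}\label{eq:det}
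-\log\det D\Psi=\sum_{m\ge1}\frac{\tr B^m}m\le\sum_{m\ge1}\delta^m\le2\delta .
\end{equation}

\smallskip
\noindent\emph{The entropy.} The vector $W$ has a density $q(w)$ proportional to
$\exp\sum_i(\alpha w_i-e^{w_i})$, and the density of $\Psi(W)$ at the point $\Psi(w)$ is
$q(w)/\det D\Psi(w)$. Since $\sum_ie^{\Psi_i(w)}=|z|=\sum_ie^{w_i}$, the exponential terms
cancel in the likelihood ratio, and
\[
H=\E\log\frac{q(W)}{q(\Psi(W))\det D\Psi(W)}
=\alpha\sum_{i=1}^N\E\log\frac{\bar Y_i}{\Phi_i(Y)}-\E\log\det D\Psi(W).
\]
By concavity of the logarithm,
\[
\log\frac{\bar Y_i}{\Phi_i(Y)}=-\log\sum_ja_j\frac{R(j,i)}{(R\bar Y)_j}
\le\sum_ja_j\big(\log(R\bar Y)_j-\log R(j,i)\big),
\]
and also $\E\log(R\bar Y)_j\le\log\E(R\bar Y)_j=0$, because $\E\bar Y_i=1/N$. Finally,
$-\log r\le(1-r)+(1-r)^2$ for $r\ge1/2$, so our normalization and \eqref{eq:close} give
$-\sum_i\log R(j,i)\le N\delta^2$ for every $j$. Together with \eqref{eq:det}, this proves
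\eqref{eq:H}. \qed

\end{document}
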